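\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{example*}{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_\ell}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\BT}{BT}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\ev}{ev}

\title{Small test sets for Black Box Galois representations}
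\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We estimate how many Frobenius polynomials are needed to determine an
$n$-dimensional $\ell$-adic Galois representation of a number field $K$,
unramified outside a finite set $S$. Let $r$ be the number of independent
cyclic extensions of degree $\ell$ unramified outside $S$. For residually
unipotent representations we show that $O(n^2(r+n^2\log n)\log n)$ primes
suffice, for all coefficient fields at once and with no loss of $\ell$-adic
precision. For $n=\ell=2$, the sets of Arg\'aez-Garc\'ia and Cremona are
quadratic in $r$ and those of Livn\'e are cubic. For large $r$ our bound is
optimal up to the factor $\log n$, and if $\ell$ is also large the worst case
requires asymptotically $2(n^2-1)r$ primes. We treat arbitrary residual
representations as well, and in dimension $2$ we show that the same primes
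determine the whole isogeny graph of an irreducible representation.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $K$ be a number field, $S$ a finite set of primes of $K$, and $G$ the
Galois group of the maximal extension of $K$ unramified at the finite primes
outside $S$. Fix a prime $\ell$ and put $r=\dim H^1(G,\F_\ell)$. For a
representation $\rho$ of $G$, write $F_\sigma(t)$ for the characteristic
polynomial of $\rho(\sigma)$, and $F_\p(t)$ when $\sigma=\Frob\p$ with
$\p\notin S$. Faltings \cite{Fa} showed that finitely many $F_\p$ determine the
semisimplification of an $\ell$-adic representation of given dimension and
coefficient field.

Arg\'aez-Garc\'ia and Cremona \cite{AC} treat $\rho$ as a \emph{Black Box}
which returns $F_\p$ on request. For $2$-dimensional representations over
$\Q_2$, their main theorem provides three finite sets of primes. The set $T_0$
identifies the residual semisimplification, and $T_1$ the determinant. In the
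residually reducible case $T_2$ decides whether $\rho$ is trivial modulo a
given power of $2$ on some lattice, and describes it modulo the next power.
Here $|T_1|=r$ and $|T_2|=r(r+1)/2$. To compare two such representations,
Livn\'e's criterion \cite{Li} uses $r+\binom r2+\binom r3$ primes. Greni\'e
\cite{Gr} extended it to all dimensions and all $\ell$, using primes which
cover the maximal cyclic subgroups of the Galois group of a tower of
$\ell$-extensions; see \cite{Du,FS} for refinements, and \cite{BPP,Sa} for the
residually irreducible case. Since each call to the Black Box may be expensive,
we ask:
\begin{itemize}
\item How many primes are really needed?
\item Can one set serve for all coefficient fields, and detect congruences as
  well as equalities?
\item How much of the graph of stable lattices does it reveal?
\end{itemize}

Fix $n\ge2$. A \emph{coefficient ring} $R$ is $\oo$ or $\oo/\pi^k$, where $\oo$
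is the ring of integers of a finite extension $E\subset\overline{\Q}_\ell$ of
$\Q_\ell$ and $\pi$ is a uniformiser. All representations are continuous. For
$\rho\colon G\to\GL_n(R)$, let $\rhobar$ be the semisimplification of
$\rho\otimes\Fbar$.

\begin{definition}
Let $\RR$ be a set of semisimple representations $G\to\GL_n(\Fbar)$. A finite
set $T$ of primes outside $S$ is a \emph{test set} for $\RR$ if the following
holds for every coefficient ring $R$. Whenever
$\rho_1,\rho_2\colon G\to\GL_n(R)$ satisfy $\rhobar_1,\rhobar_2\in\RR$ and have
the same $F_\p$ for all $\p\in T$, they have the same $F_\sigma$ for all
$\sigma\in G$. We write $\tau$ for the least size of a test set in the
\emph{residually unipotent} case, where $\RR$ consists of the trivial
representation.
\end{definition}

Taking $R=\oo$, we see that a test set determines semisimplifications. Taking
$R=\oo/\pi^k$, we see that a congruence on $T$ holds everywhere with the same
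modulus. Let $G(\rhobar)$ be the Galois group over $K$ of the maximal
pro-$\ell$ extension, unramified outside $S$, of the splitting field of
$\rhobar$. It has a finite minimal number $d(\rhobar)$ of topological
generators, which is $r$ when $\rhobar$ is trivial. Finally put
\[
\lambda=\log\Bigl(16\,|D_K|\prod_{\p\in S}\mathrm{N}\p\Bigr),
\]
where $D_K$ is the discriminant of $K$.

In Section~\ref{sec:background} we attach to two representations a function on
$G$ which records their first disagreement. Section~\ref{sec:random} estimates
the chance that one of these functions vanishes on a random set.
Sections~\ref{sec:general} and~\ref{sec:large} give the upper bounds, and
Section~\ref{sec:lower} the lower bounds. Section~\ref{sec:all} dispenses with
knowledge of $\rhobar$, and Section~\ref{sec:graph} returns to dimension~$2$.
Our results are collected in the following theorem.

\begin{theorem}\label{thm:main}
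With the notation above:
\begin{enumerate}
\item If $\RR$ is finite and non-empty and
  $d=\max_{\rhobar\in\RR}d(\rhobar)$, there is a test set for $\RR$ with
  \[
  |T|\le Cn^2\bigl((d+n^2\log n)\log n+\log|\RR|\bigr),
  \]
  where $C$ is absolute. In particular $\tau\le Cn^2(r+n^2\log n)\log n$.
\item If $\ell>4n$, then
  \[
  \tau\le1+\bigl(2(n^2-1)r+1\bigr)\frac{\log(n^4\ell)}{\log(\ell/4n)}.
  \]
\item
  \begin{enumerate}
  \item If $S$ contains the primes above $\ell$, and $a\ge0$ is an integer
    with $\ell^a\le n$, then $\tau\ge\ell^{2a}(r-a[K:\Q]-a)$.
  \item If $K=\Q$ and $\ell\nmid2n$, then for each value of $r\ge1$ there is a
    set $S$ with $\tau\ge2(n^2-1)(r-n^2)$.
  \end{enumerate}
\item For each power $q$ of $\ell$, some set of $O_{n,q}(\lambda)$ primes has
  the test set property for all representations over coefficient rings with
  residue field $\F_q$. The order $\lambda$ cannot be lowered. Under GRH the
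  primes may be taken of norm $O_{n,q}(\lambda^2(\log\lambda)^4)$.
\item If $n=2$, $T$ is a test set for $\RR$, and $\rho$ is irreducible over $E$
  with $\rhobar\in\RR$, then the isogeny graph of $\rho$ is determined by the
  values $F_\p\bmod\pi^{w+1}$ for $\p\in T$, where $w$ is its width.
\end{enumerate}
\end{theorem}

For $n=\ell=2$, the set in (4) determines the Frobenius polynomials at $T_0$,
$T_1$ and $T_2$ to the precision to which its own are known, and so can replace
all three. In the residually reducible case, $O(r)$ primes replace both $T_2$
and Livn\'e's set, and they determine the entire semisimplification.

Let $\tau^*$ be the maximum of $\tau$ over all $(K,S)$ with a given $r$, and
suppose that $r\ge2n^2\log n$. Parts (1) and (3) give
\[
n^2r\ll\tau^*\ll n^2r\log n
\]
uniformly in $\ell$. (If $\ell$ is odd and divides $n$, use (3b) in dimension
$n-1$ and add a trivial summand.) By (2), $\tau^*$ has exact order $n^2r$ when
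$\ell\ge8n^{1+\delta}$ for a fixed $\delta>0$. Moreover
\[
\tau^*\sim2(n^2-1)r\qquad\text{as } r/n^2\to\infty\text{ and }
\log\ell/\log n\to\infty.
\]
In dimension $2$ this is $6r$. We do not know whether the factor $\log n$ is
needed for small $\ell$ (see Remark~\ref{rem:blocking}), nor whether the term
$n^2\log n$ in (1) can be dropped.

\subsubsection*{Remarks on complexity}
Our sets are found by choosing Frobenius classes at random in a finite
extension of $K$ which may be very large. The theorem bounds the number of
calls to the Black Box, and makes no claim about the cost of certifying $T$ or
of reconstructing $\rho$. For the triviality tests of \cite{AC},
Proposition~\ref{prop:two} gives a set of at most $5r$ primes which can be
certified by quadratic residue symbols alone. Regarding (4), the usual
application of the effective \v{C}ebotarev theorem under GRH, as in \cite{Se},
uses \emph{every} prime of norm up to about $\lambda^2$.

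\section{Background and deviation functions}\label{sec:background}

Throughout we put
\[
N=2n^2,\qquad L=2n^4.
\]
Words contain no inverses. Implied constants are absolute unless stated
otherwise.

\subsection{The first disagreement}
For an $n\times n$ matrix $x$, write $\det(1-tx)=\sum_jc_j(x)t^j$. We use
Amitsur's formula \cite{Am}: for matrices over any commutative ring,
\begin{equation}\label{eq:amitsur}
\det\bigl(1-t(a_1+\dots+a_p)\bigr)=\prod_w\det\bigl(1-t^{|w|}w(a)\bigr),
\end{equation}
where $w$ runs over the Lyndon words in $p$ letters. These include the letters
themselves.

Suppose that $\rho_1,\rho_2\colon G\to\GL_n(R)$ do not have the same $F_\sigma$
for all $\sigma$. Let $s\ge0$ be maximal such that their characteristic
polynomials all agree modulo $\pi^s$. Let $i$ be minimal such that
$c_i\circ\rho_1\not\equiv c_i\circ\rho_2\pmod{\pi^{s+1}}$. Reduce modulo
$\pi^{s+1}$, so that $R=\oo/\pi^{s+1}$. Following Faltings, let
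$M\subseteq M_n(R)^2$ be the $R$-algebra spanned by the elements
$\tilde\sigma=(\rho_1(\sigma),\rho_2(\sigma))$. It is generated by at most $N$
elements as an $R$-module, so $\overline M=M\otimes_R\Fbar$ has dimension at
most $N$.

\begin{lemma}\label{lem:dev}
The integer $i$ is a power of $\ell$ (possibly $1$), and
\[
f(\sigma)=\left(\frac{c_i(\rho_1(\sigma))-c_i(\rho_2(\sigma))}{\pi^s}
\bmod\pi\right)^{1/i}
\]
extends to a linear form on $\overline M$.
\end{lemma}

\begin{proof}
After an unramified extension of $E$, the residue field $\F$ has more than $n$
elements. For $x=(x_1,x_2)\in M$ put $\Delta(x)=c_i(x_1)-c_i(x_2)$. By
\eqref{eq:amitsur}, $c_i(\sum a_j)-\sum c_i(a_j)$ is a universal polynomial in
the $c_{i'}(w(a))$ with $i'<i$. Take $a_j=\alpha_j\rho_1(\sigma_j)$, and then
$a_j=\alpha_j\rho_2(\sigma_j)$, with $\alpha_j\in R$. Each $w(a)$ is a scalar
multiple of the image of a group element. By the minimality of $i$, the
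universal polynomial therefore has the same value in both cases, and
\[
\Delta\Bigl(\sum\alpha_j\tilde\sigma_j\Bigr)=\sum\alpha_j^i\Delta(\tilde\sigma_j).
\]
So $\phi=\Delta/\pi^s\colon M\to\F$ is additive and non-zero, and
$\phi(\alpha x)=\alpha^i\phi(x)$. It follows that $(1+\alpha)^i=1+\alpha^i$ on
$\F$. Since $|\F|>i$ this is a polynomial identity, so $i$ is a power of
$\ell$. Then $\phi^{1/i}$ is linear.
\end{proof}

We call $f$ the \emph{deviation function} of the pair, and $i$ its
\emph{index}. It is a non-zero class function. If $f(\Frob\p)\ne0$ then the two
polynomials $F_\p$ differ, so we must find primes at which no deviation
function vanishes identically.

Extend $f$ linearly to $\Fbar[G]$ and put
\[
A_f=\Fbar[G]/\{a:f(ab)=0\text{ for all }b\}.
\]
This algebra is a quotient of $\overline M$, so $\dim A_f\le N$, and
$(a,b)\mapsto f(ab)$ is a non-degenerate symmetric form on it. Let $\eps(f)$ be
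the Haar measure of the set where $f\ne0$.

\begin{lemma}\label{lem:density}
We have $\eps(f)\ge1/N$.
\end{lemma}

\begin{proof}
Choose $b_1,\dots,b_\nu\in G$ giving a basis of $A_f$. Each $\sigma\in G$ is a
unit in $A_f$, so $f(\sigma b_j)\ne0$ for some $j$. Hence $\nu\,\eps(f)\ge1$.
\end{proof}

This is the uncertainty principle for finite groups \cite{Me,BWZ}. For
equalities in characteristic $0$, the density $1/2n^2$ is a theorem of Rajan
\cite{Ra}.

\subsection{Fixing the residual representation}
We say that $f$ \emph{lies over} $\rhobar$ if it comes from a pair with
$\rhobar_1\cong\rhobar_2\cong\rhobar$. Let $d\ge d(\rhobar)$.

\begin{lemma}\label{lem:words}
There is a finite quotient $\Gamma$ of $G(\rhobar)$ through which $G\to A_f^*$
factors for every $f$ over $\rhobar$. Fix generators $x_1,\dots,x_d$ of
$\Gamma$. For each $g\in\Gamma$ there is a linear combination $a_g$ of words of
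length at most $L$ in the $x_j$ such that $f(g)=f(a_g)$ for every $f$ over
$\rhobar$.
\end{lemma}

\begin{proof}
Let $\rr$ be the kernel of $\rhobar\colon\Fbar[G]\to M_n(\Fbar)$. The left
$R[G]$-module $M$ embeds in $\rho_1^{\oplus n}\oplus\rho_2^{\oplus n}$, so the
composition factors of $\overline M$ are constituents of $\rhobar$. There are
at most $N$ of them, so $\rr^N$ maps to $0$ in $A_f$. The image of
$\ker\rhobar$ in $A_f^*$ is thus nilpotent of class at most $N$ and of exponent
dividing $\ell^N$. The kernel of $\rhobar$ in $G(\rhobar)$ is a finitely
generated pro-$\ell$ group, and its largest quotient with these two properties
is finite. This gives $\Gamma$, and we now work in $\Fbar[\Gamma]$.

Let $W_j$ be the span of the words of length at most $j$. The spaces $W_j+\rr$
increase strictly until they fill $\Fbar[\Gamma]$, so
$W_{n^2-1}+\rr=\Fbar[\Gamma]$. Cut a word $w$ of length $L$ into $N$ blocks
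$w_j$ of length $n^2$, and choose $a_j\in W_{n^2-1}$ with $w_j-a_j\in\rr$.
Expanding $\prod(w_j-a_j)$ shows that $w\in W_{L-1}+\rr^N$. So $W_{L-1}+\rr^N$
is stable under the generators, and equals $\Fbar[\Gamma]$.
\end{proof}

\section{Choosing primes at random}\label{sec:random}

Let $X$ be a set of $\Fbar$-valued functions on a finite group $\Gamma$. Each
$g\in\Gamma$ gives a function $\ev_g\colon f\mapsto f(g)$ on $X$. Let $V_t(X)$
be the span of the products of $t$ such functions, and put
\[
H_X(t)=\dim V_t(X),\qquad\Phi(X,z)=\sum_{t\ge0}H_X(t)z^t\qquad(0<z<1).
\]
The series converges, since $H_X(t)$ grows at most polynomially. As a function
of $X$ it is monotone and subadditive, and it is at least $1$ when $X$ is not
empty. The next lemma is in the spirit of the correct test sequences of Heintz
and Schnorr \cite{HS} and the zero-pattern bounds of \cite{RBG}.

\begin{lemma}\label{lem:random}
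Suppose that each $f\in X$ is non-zero on a proportion at least $\eps$ of
$\Gamma$. The probability that some $f\in X$ vanishes at all of $m$ independent
uniform elements of $\Gamma$ is at most $(1-\eps z)^m\Phi(X,z)$.
\end{lemma}

\begin{proof}
Put $X_g=\{f\in X:f(g)=0\}$ and $X^g=X\setminus X_g$. Restriction
$V_t(X)\to V_t(X_g)$ is surjective. For $t\ge1$ its kernel contains
$\ev_g\cdot V_{t-1}(X)$, which is isomorphic to $V_{t-1}(X^g)$. Hence
\[
H_{X_g}(t)\le H_X(t)-H_{X^g}(t-1).
\]
Choose $H_X(t-1)$ points of $X$ which impose independent conditions on
$V_{t-1}(X)$. Each lies in $X^g$ with probability at least $\eps$, so the mean
of $H_{X^g}(t-1)$ is at least $\eps H_X(t-1)$. Summing over $t$, the mean of
$\Phi(X_g,z)$ is at most $(1-\eps z)\Phi(X,z)$. Iterate $m$ times and apply
Markov's inequality.
\end{proof}

We shall bound $H_X$ by lifting to characteristic $0$.

\begin{lemma}\label{lem:relations}
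Fix $i$ and $p,\mu\ge1$. Let $Y$ be the set of vectors
$\bigl(f(w(y_1,\dots,y_p))\bigr)_w$, indexed by the words $w$ of length at most
$\mu$ in $p$ letters, as $f$ runs over the deviation functions of index $i$ and
the $y_j$ run over $G$. The forms of degree $t$ in the coordinates span a space
of functions on $Y$ of dimension at most $\binom{i\mu t+Np}{Np}$.

If only pairs with trivial determinants are allowed, the dimension is at most
$h(i\mu t)$, where
\[
\sum_{j\ge0}h(j)y^j=\frac1{1-y}\left(\frac{1-y^n}{(1-y)^{n^2}}\right)^{2p}.
\]
\end{lemma}

\begin{proof}
Take two $p$-tuples $U,U'$ of generic $n\times n$ matrices. Then
$\Delta_w=c_i(w(U))-c_i(w(U'))$ is an integer polynomial of degree at most
$i\mu$ in $Np$ variables. Let $I$ be the group of integer forms $P$ of degree
$t$ with $P((\Delta_w)_w)=0$. The quotient by $I$ of the group of all integer
forms of degree $t$ is free, of rank at most $\binom{i\mu t+Np}{Np}$. It
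therefore suffices to show that each $P\in I$ vanishes on $Y$.

Specialise $U$ and $U'$ to lifts over $\oo$ of the matrices $\rho_1(y_j)$ and
$\rho_2(y_j)$. Then $\Delta_w/\pi^s$ lies in $\oo$ and reduces to $f(w(y))^i$.
Since $P$ is homogeneous, it vanishes at $(\Delta_w/\pi^s)_w$, and hence at
$(f(w(y))^i)_w$. As $i$ is a power of $\ell$, it vanishes at $(f(w(y)))_w$.

For the last statement, choose the lifts in $\SL_n(\oo)$ and define $I$ using
the coordinate ring of $\SL_n^{2p}$ over $\Q$. In the graded lexicographic
order, the leading monomial of $\det-1$ is the product of the diagonal entries.
So the polynomials of degree at most $j$ in this ring are spanned by the
monomials of degree at most $j$ divisible by none of these $2p$ products. There
are $h(j)$ such monomials.
\end{proof}

\section{Determining the Frobenius polynomials}\label{sec:general}

Applied directly, the preceding lemmas give about $n^4d\log n$ primes: the
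functions depend on $Nd$ parameters, and $\eps(f)$ may be as small as $1/N$. To
do better we show that functions of small support depend on proportionally
fewer parameters. Fix $\rhobar$, $\Gamma$ and $x_1,\dots,x_d$ as in
Lemma~\ref{lem:words}, and fix $\eps$ with $1/N\le\eps\le1$.

\begin{lemma}\label{lem:gens}
There is an integer $\kappa=O(\eps N\log N)$, depending only on $\eps$ and $N$,
such that $A_f$ is generated as an algebra by $\kappa$ elements of $\Gamma$
whenever $f$ lies over $\rhobar$ and $\eps(f)\le\eps$.
\end{lemma}

\begin{proof}
Choose $b_1,\dots,b_\nu\in\Gamma$ giving a basis of $A_f$, and use the
$f(ab_j)$ as coordinates of $a\in A_f$. On average an element of $\Gamma$ has
at most $\eps N$ non-zero coordinates, so at least half of $\Gamma$ has at most
$u=\lfloor2\eps N\rfloor$. There are at most $(N+1)^u$ possible supports. Hence
some subspace of dimension at most $u$ contains the images of at least
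$|\Gamma|/(2(N+1)^u)$ elements of $\Gamma$.

At most $u$ of these elements generate a subalgebra $A_0$ containing all their
images. The preimage of $A_0$ in $\Gamma$ is closed under multiplication, so it
is a subgroup, of index at most $2(N+1)^u$. Together with at most
$1+u\log_2(N+1)$ further elements it generates $\Gamma$. Take
$\kappa=\lceil1+u\log_2(2N+2)\rceil$.
\end{proof}

\begin{proposition}\label{prop:sparse}
Put $B=(d+N\log N)\log N$. The set $X$ of deviation functions over $\rhobar$
with $\eps(f)\le\eps$ satisfies
\[
\Phi(X,1/16)\le\exp(C_1\eps NB)
\]
for an absolute constant $C_1$.
\end{proposition}

\begin{proof}
For each $f\in X$ choose $y_1,\dots,y_\kappa\in\Gamma$ generating $A_f$. Choose
greedily a basis $w_1,\dots,w_\nu$ of $A_f$ consisting of words in these
generators, with $w_1=1$ and each later word equal to an earlier one times a
generator. The words have length less than $N$. For any $y_0\in\Gamma$ the
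elements $b_j=y_0w_j$ also form a basis. By averaging over $y_0$, we may choose
it so that
\[
\Sigma=\{(e,j):1\le e\le d,\ 1\le j\le\nu,\ f(x_eb_j)\ne0\}
\]
has at most $\eps Nd$ elements.

The \emph{type} of $f$ consists of its index, the integer $\nu$, the list of
words $w_j$, and the set $\Sigma$. Since
$\sum_{j\le\eps Nd}\binom{Nd}{j}\le(\mathrm{e}/\eps)^{\eps Nd}$, the number of
types is at most
\[
nN(N\kappa)^N(\mathrm{e}N)^{\eps Nd}=\exp(O(\eps NB)).
\]
By subadditivity we may assume that all $f\in X$ have the same type.

Consider the functions $Z_w=f(w(y_0,\dots,y_\kappa))$ on $X$, for words $w$ of
length at most $LN$. The Gram matrix $Q=(f(b_jb_{j'}))$ is invertible, and its
entries are among the $Z_w$. Put $u_{ej}=f(x_eb_j)/\det Q$; this vanishes
unless $(e,j)\in\Sigma$. In $A_f$ we have
\[
x_e=\sum_j\gamma_{ej}b_j,\qquad
(\gamma_{ej})_j=(u_{ej})_j\operatorname{adj}Q.
\]
Therefore, for $p\le L$,
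\[
f(x_{e_1}\cdots x_{e_p})=\sum_{j_1,\dots,j_p}
\gamma_{e_1j_1}\cdots\gamma_{e_pj_p}\,f(b_{j_1}\cdots b_{j_p}).
\]
The right side is a polynomial depending only on the type and on
$e_1,\dots,e_p$. It has degree at most $LN$ in the $Z_w$ and at most $L$ in the
$u_{ej}$. By Lemma~\ref{lem:words}, every $\ev_g$ is given by a polynomial with
the same degree bounds.

Put $v=N(\kappa+1)$, $v'=|\Sigma|$ and $D=nL^2N^2$. Applying
Lemma~\ref{lem:relations} to each homogeneous degree in the $Z_w$, we obtain
\[
H_X(t)\le\binom{Lt+v'}{v'}\sum_{j\le LNt}\binom{nLNj+v}{v}
\le\binom{Dt+v'}{v'}\binom{Dt+v+1}{v+1}.
\]
The binomial theorem gives
$\binom{Dt+b}{b}\le(1+1/D)^{Dt+b}D^b\le\mathrm{e}^t(D+1)^b$ for every $b\ge0$.
As $\mathrm{e}^2<8$, it follows that $\Phi(X,1/16)\le2(D+1)^{v+v'+1}$. Finally,
$v=O(\eps N^2\log N)$, $v'\le\eps Nd$ and $\log D=O(\log N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
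If $\rhobar_1\not\cong\rhobar_2$, then $s=0$ by the Brauer--Nesbitt theorem,
and $f$ depends only on $(\rhobar_1,\rhobar_2)$. There are at most $|\RR|^2$
such functions, and every other deviation function lies over some
$\rhobar\in\RR$. All of them thus factor through one finite quotient of $G$.
Choose
\[
m=\bigl\lceil32N\bigl((C_1+1)B+\log|\RR|\bigr)\bigr\rceil
\]
independent uniform elements of this quotient.

By Lemma~\ref{lem:density}, the probability that a function of the first kind
vanishes at all of them is at most $|\RR|^2\mathrm{e}^{-m/N}\le\mathrm{e}^{-B}$.
Each remaining function satisfies $\eps/2<\eps(f)\le\eps$ for some
$\eps=2^{-j}\ge1/N$. For a given $\eps$, Lemma~\ref{lem:random} and
Proposition~\ref{prop:sparse} bound the probability of failure by
\[
|\RR|\exp(C_1\eps NB-\eps m/32)\le\mathrm{e}^{-B},
\]
because $\eps N\ge1$. There are at most $N$ values of $\eps$, and
$(N+1)\mathrm{e}^{-B}<1$. So for some choice no deviation function vanishes at
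all $m$ elements. By the \v{C}ebotarev Density Theorem, their conjugacy classes
are the Frobenius classes of primes outside $S$. These primes form a test set.
\end{proof}

\section{Large residue characteristic}\label{sec:large}

In this section $\rhobar$ is trivial and $\ell>4n$. Then $\Gamma$ is an
$\ell$-group, $d=r$, and every index is $1$. Put $\eta=2n/\ell$.

\begin{lemma}\label{lem:large}
Every deviation function over $\rhobar$ has $\eps(f)\ge1-\eta$.
\end{lemma}

\begin{proof}
For $\sigma\in G$, the product of the two characteristic polynomials
annihilates $\tilde\sigma$ and is congruent to $(t-1)^{2n}$ modulo $\pi$. Hence
$(g-1)^{2n}=0$ in $A_f$ for all $g\in\Gamma$. Fix $g_0$ with $f(g_0)\ne0$. Then
\[
f(g_0g^j)=\sum_{b<2n}\binom jb f\bigl(g_0(g-1)^b\bigr)
\]
is a polynomial in $j\in\F_\ell$ of degree less than $2n$, and is non-zero at
$j=0$. It vanishes for at most $2n-1$ of the values $j=1,\dots,\ell-1$. For
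each of these $j$ the map $g\mapsto g_0g^j$ permutes $\Gamma$. Averaging gives
$1-\eps(f)\le(2n-1)/(\ell-1)\le\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
If $r=0$ there is nothing to prove. Let $X$ be the set of deviation functions
over $\rhobar$ of pairs with trivial determinants, and put $v=2(n^2-1)r$. By
Lemmas~\ref{lem:words} and~\ref{lem:relations}, with $p=r$, we have
$H_X(t)\le h(Lt)$. Take $z=1-\eta$ and $y=z^{1/L}\le1-\eta/L$. Then
\[
\Phi(X,z)\le\sum_jh(j)y^j\le\frac{n^{2r}}{(1-y)^{v+1}}
\le\left(\frac{nL}{\eta}\right)^{v+1}=(n^4\ell)^{v+1}.
\]
Since $1-(1-\eta)z\le4n/\ell$, the probability in Lemma~\ref{lem:random} is at
most $(4n/\ell)^m(n^4\ell)^{v+1}$. This is less than $1$ for some $m$ within
the stated bound. We obtain a set $T$ which has the test set property for pairs
with trivial determinants.

It remains to remove this restriction. If $\chi$ is a character of order
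$\ell$, comparing $\chi\oplus\chi^{-1}\oplus1^{n-2}$ with $1^n$ shows that
$\chi$ is non-trivial on $T$. So $T$ detects every non-trivial character
$G\to1+\pi R$. If $\rho_1$ and $\rho_2$ agree on $T$, they therefore have the
same determinant. As $\ell\nmid n$, it has a unique $n$th root
$\psi\colon G\to1+\pi R$. Now apply the previous case to
$\psi^{-1}\otimes\rho_1$ and $\psi^{-1}\otimes\rho_2$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

Let $T$ be a test set for the residually unipotent case. Write
$H^j=H^j(G,\F_\ell)$, and let $V$ be the dual of $H^1$, which is the maximal
elementary abelian $\ell$-quotient of $G$. We identify each prime of $T$ with
its Frobenius class in $V$.

\subsection{Twists of Heisenberg representations}
The pairs used here are of the kind by which Serre showed that the density
$1/2n^2$ is sharp; see \cite{Ra}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(3a)]
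Let $b\le[K:\Q]$ be the $\Z_\ell$-rank of the abelianisation of $G$, and $r_2$
the number of complex places of $K$. Tate's Euler characteristic formula
\cite[I.5.1]{Mi} gives $\dim H^2=r-1-r_2$. The exact sequence
\[
0\to H^1(G,\Q_\ell/\Z_\ell)/\ell\to H^2\to H^2(G,\Q_\ell/\Z_\ell)[\ell]\to0
\]
has first term of dimension $r-b$. So its last term has dimension
$\delta=b-1-r_2\le[K:\Q]-1$. For $x,y\in H^1$, let $\omega(x,y)$ be the image
of $y\cup x$ in that last term.

Let $\zeta$ be a primitive $\ell$th root of unity. Let $P$ and $P'$ be the
$\ell\times\ell$ clock and shift matrices, with $P'P=\zeta PP'$. The projective
representation $\sigma\mapsto P^{x(\sigma)}P'^{\,y(\sigma)}$ has cocycle
$\zeta^{y(\sigma)x(\sigma')}$. If $\omega(x,y)=0$, we can rescale it by
$\ell$-power roots of unity to a representation $\theta_{x,y}$ whose image is a
finite $\ell$-group. If $x(\sigma)=y(\sigma)=0$ then $\theta_{x,y}(\sigma)$ is
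scalar. Otherwise it is conjugate to $\zeta\theta_{x,y}(\sigma)$.

Choose $x_1,\dots,x_a\in H^1$ independently and uniformly, and then each $y_j$
uniformly in the kernel of $\omega(x_j,\cdot)$. The annihilators of these
kernels span a subspace $Z\subseteq V$ of dimension at most $a\delta$. Let
$W\subseteq V$ be the common kernel of all the $x_j$ and $y_j$. A given vector
lies in $W\setminus Z$ with probability at most $\ell^{-2a}$. So for some
choice, $T\cap W$ spans a space of dimension at most $\ell^{-2a}|T|+a\delta$.

We claim that $T\cap W$ spans $W$. If not, some character $\chi$ of order
$\ell$ is trivial on $T\cap W$ but not on $W$. Put
$\Theta=\bigotimes_j\theta_{x_j,y_j}$, and compare $\Theta\oplus1^{n-\ell^a}$
with $(\chi\otimes\Theta)\oplus1^{n-\ell^a}$. Their characteristic polynomials
agree outside $W$. On $W$, where $\Theta$ is scalar, they agree exactly where
$\chi=1$. This contradicts the choice of $T$. Hence
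$r-2a\le\ell^{-2a}|T|+a\delta$, as required.
\end{proof}

\begin{remark}\label{rem:blocking}
For $K=\Q$ and $\ell=2$ we have $\delta=0$. The proof then shows that $T\cap W$
spans $W$ for every subspace $W$ of codimension $2a$; that is, $T$ is a strong
$2a$-blocking set. The upper bound for the smallest such sets in \cite{BDGP}
has order $a4^ar$, while the lower bound has order $4^ar$. Removing the factor
$\log n$ from Theorem~\ref{thm:main}(1) would close this gap.
\end{remark}

\subsection{Second order deformations}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3b)]
Choose primes $p_1,\dots,p_{r-1}$ in turn, with $p_j$ split completely in the
field generated by $\zeta_\ell$ and by all $\zeta_{p_i}$ and $p_i^{1/\ell}$ for
$i<j$. Put $S=\{\ell,p_1,\dots,p_{r-1}\}$, so that $\dim H^1=r$. Let
$x_j\in H^1$ have conductor $p_j$, and let $H$ be the span of the $x_j$.

For $i\ne j$, the character $x_j$ is trivial on the decomposition group at
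$p_i$. All the $x_j$ are unramified at $\ell$, and $x_j\cup x_j=0$ because
$\ell$ is odd. So the cup products of elements of $H$ vanish locally at every
prime of $S$. By Poitou--Tate duality \cite[I.4.10]{Mi}, the kernel of
localisation on $H^2$ is dual to the group of $S$-units, modulo $\ell$th
powers, which are local $\ell$th powers at all primes of $S$. Taking valuations
shows that this group is trivial. Hence $H\cup H=0$.

Let $\F/\F_\ell$ be finite. The ring $R=\F[\pi]/\pi^3$ is a coefficient ring.
View $A\in H\otimes\mathfrak{sl}_n(\F)$ as a homomorphism on $G$. Since
$H\cup H=0$, there is a continuous $A'\colon G\to M_n(\F)$ with
\[
A'(\sigma\sigma')=A'(\sigma)+A'(\sigma')+A(\sigma)A(\sigma').
\]
Then $\rho_A=1+\pi A+\pi^2A'$ is a representation, with determinant
$1+\pi^2(\tr A'+c_2(A))$. Thus $\tr A'+c_2(A)$ is a homomorphism, and by
subtracting it from a diagonal entry of $A'$ we may assume that it is zero. We
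find
\[
F_\sigma(t)=(t-1)^n+\pi^2c_2(A(\sigma))\,t(t-1)^{n-2}.
\]

As $\ell\nmid2n$, the form $c_2(A)=-\frac12\tr A^2$ is non-degenerate on
$\mathfrak{sl}_n$. Put $\nu=2(n^2-1)$. Every quadratic form over $\Fbar$ of
rank at most $\nu$ in $x_1,\dots,x_{r-1}$ therefore equals $c_2(A_1)-c_2(A_2)$
for some $A_1,A_2$ and $\F$. These forms make up a closed cone of dimension at
least $\nu(r-1)-\binom\nu2$, which exceeds $2(n^2-1)(r-n^2)$. Vanishing at a
prime is one linear condition. If $|T|$ is less than the dimension of the cone,
some non-zero form in it vanishes on $T$. That form is non-zero at some point
of $\F_\ell^{r-1}$, so $\rho_{A_1}$ and $\rho_{A_2}$ agree on $T$ but not on
$G$, a contradiction.
\end{proof}

\section{Unknown residual representations}\label{sec:all}

We need a form of the Hermite--Minkowski theorem which is uniform in $K$.

\begin{lemma}\label{lem:fields}
There are at most $\exp(O_m(\lambda))$ Galois extensions $K'/K$ of degree $m$
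unramified outside $S$, and each has $\log|D_{K'}|=O_m(\lambda)$.
\end{lemma}

\begin{proof}
Minkowski's bound gives $[K:\Q]=O(\lambda)$. At a prime $\mathfrak P$ with
ramification index $e\mid m$, the different has exponent at most
$e-1+\operatorname{ord}_{\mathfrak P}(e)$. So the different divides
$m\prod_{\p\in S}\p$, which gives the bound on $D_{K'}$.

Fix an infinite place $v$ of $K$, and a place $v'$ of $K'$ above it. As in the
usual proof of Hermite's theorem, $K'=\Q(\alpha)$ for an algebraic integer
$\alpha$ of absolute value $O(|D_{K'}|^{1/2})$ at $v'$ and less than $1$ at all
other infinite places. The $m$ coefficients of its minimal polynomial over $K$
are then at most $\exp(O_m(\lambda))$ at $v$, and at most $2^m$ at the other
infinite places. This region of $K\otimes\mathbb R$ is covered by
$\exp(O_m(\lambda))$ boxes of diameter less than $1$ at every place. Each box
contains at most one algebraic integer, since non-zero integers have norm at
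least $1$ in absolute value.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(4)]
Constants may now depend on $n$ and $q$. Each deviation function takes values
in $\F_q$. Using the coordinates of Lemma~\ref{lem:gens}, we see that the image
of $G$ in $A_f$ has at most $q^N$ elements. By Lemma~\ref{lem:fields} there are
at most $\exp(O(\lambda))$ deviation functions in all. Each has
$\eps(f)\ge1/N$, so a union bound shows that $O(\lambda)$ random Frobenius
classes suffice.

Assume GRH. For a Galois extension $K'/K$ and a conjugation-invariant subset of
its group of density $\eps$, the number of unramified primes of norm at most
$x$ with Frobenius in that subset is
\[
\eps\operatorname{Li}(x)+O\bigl(\eps\sqrt x\,(\log|D_{K'}|+[K':\Q]\log x)\bigr)
\]
by \cite[Th\'eor\`eme 4]{Se}. Take $x=C_2\lambda^2(\log\lambda)^4$ with $C_2$
large. Since $|S|=O(\lambda)$, each $f$ is non-zero on a proportion at least
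$1/2N$ of the primes outside $S$ of norm at most $x$. We may therefore make the
random choice among these primes.

For sharpness, let $K$ run through an infinite class field tower over an
imaginary quadratic field, and let $S$ consist of the primes above $\ell$. Then
$\lambda=O([K:\Q])$, and $G$ surjects onto $\Z_\ell^{1+[K:\Q]/2}$. So for any
set of $[K:\Q]/2$ primes, some non-trivial character
$\chi\colon G\to1+\ell^2\Z_\ell$ is trivial on that set. The set does not
distinguish $\chi\oplus1^{n-1}$ from $1^n$.
\end{proof}

\section{Determining the isogeny graph}\label{sec:graph}

From now on $n=2$. For $\rho\colon G\to\GL_2(E)$, the \emph{isogeny graph}
$\BT(\rho)$ is the subtree of the Bruhat--Tits tree spanned by the classes of
stable lattices, and its \emph{width} is its diameter. We use the following
facts.
\begin{itemize}
\item The width is finite if and only if $\rho$ is irreducible. In that case
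  $\BT(\rho)$ consists of all vertices within some fixed distance of a segment
  \cite{BC}. It is thus determined up to isomorphism by its width and the
  radius of the largest ball it contains.
\item The ball of radius $j$ about a stable lattice $\Lambda$ lies in
  $\BT(\rho)$ if and only if $G$ acts by scalars on $\Lambda/\pi^j\Lambda$
  \cite[\S2]{OW}.
\item The width is at least $j$ if and only if there are characters
  $\chi_1,\chi_2\colon G\to(\oo/\pi^j)^*$ with
  $F_\sigma\equiv(t-\chi_1(\sigma))(t-\chi_2(\sigma))\pmod{\pi^j}$ for all
  $\sigma$. This is the main theorem of Ophir and Weiss \cite{OW}, extending
  work of Katz \cite{Ka}.
\end{itemize}

\begin{lemma}\label{lem:scalar}
Suppose that $\rho$ and $\rho'$ have the same $F_\sigma$ modulo $\pi^{2j}$ for
all $\sigma$. If on some stable lattice $\rho(\sigma)\equiv\alpha_\sigma
\pmod{\pi^j}$ for all $\sigma$, with scalars $\alpha_\sigma\in\oo$, then the
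same holds for $\rho'$.
\end{lemma}

\begin{proof}
Put $x_\sigma=(\rho'(\sigma)-\alpha_\sigma)/\pi^j$. The elements
$\tr x_\sigma$, $\det x_\sigma$ and $\tr(x_\sigma x_{\sigma'})$ are integral,
because they differ by integers from the corresponding quantities for $\rho$.
Let $x,y$ be two of the $x_\sigma$. By the Cayley--Hamilton theorem and the
identity
\[
xy+yx=\tr(x)y+\tr(y)x+\tr(xy)-\tr(x)\tr(y),
\]
the module $\oo+\oo x+\oo y+\oo xy$ is a ring, so $x$ and $y$ preserve a common
lattice. The lattices preserved by each $x_\sigma$ form a subtree, and we have
shown that these subtrees meet in pairs. The $x_\sigma$ are bounded, so
finitely many of them span the rest over $\oo$. Finitely many subtrees of a
tree which meet in pairs have a common vertex, and this gives the required
lattice.
\end{proof}

The next theorem contains Theorem~\ref{thm:main}(5), and extends the triviality
criterion of \cite{AC} to all $\ell$ and $E$.

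\begin{theorem}\label{thm:graph}
Let $T$ be a test set for $\RR$, and let $\rho,\rho'\colon G\to\GL_2(E)$ have
$\rhobar,\rhobar'\in\RR$.
\begin{enumerate}
\item If $\BT(\rho)$ has finite width $w$, and $\rho,\rho'$ have the same
  $F_\p$ modulo $\pi^{w+1}$ for all $\p\in T$, then $\BT(\rho')\cong\BT(\rho)$.
\item If $\rhobar$ is trivial, then $\rho$ is trivial modulo $\pi^k$ on some
  stable lattice if and only if
  \begin{equation}\label{eq:trivial}
  F_\p(0)\equiv1\pmod{\pi^k}\quad\text{and}\quad
  F_\p(1)\equiv0\pmod{\pi^{2k}}\qquad\text{for all }\p\in T.
  \end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The congruence holds for all $\sigma\in G$. By the theorem of Ophir and
Weiss, $\BT(\rho')$ also has width $w$. If either graph contains a ball of
radius $j$ then $2j\le w$, so by Lemma~\ref{lem:scalar} the other does too.

(2) Necessity is clear. For the converse put $\rho'=1\oplus\det\rho$. Comparing
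$\rho'$ with $1\oplus1$ on $T$ shows that $\rho'$ is trivial modulo $\pi^k$.
The Frobenius polynomials of $\rho$ and $\rho'$ differ by $F_\p(1)t$. So they
agree modulo $\pi^{2k}$ on $T$, and hence on $G$. Now apply
Lemma~\ref{lem:scalar}.
\end{proof}

\subsection{Explicit sets over $\Q_2$}
Let $\ell=2$. Call $T$ \emph{intersecting} if, for any two non-zero
$x,y\in H^1$, possibly equal, some $\p\in T$ has $x(\Frob\p)=y(\Frob\p)=1$.
Equivalently, the quadratic residue symbols at $T$ generate an intersecting
code of dimension $r$ in the sense of \cite{CL}. There are fewer than $4^r$
pairs $(x,y)$, and $4(3/4)^5<1$, so a random choice gives such a set with
$|T|\le5r$. This estimate is due to Koml\'os; see \cite{BDGP}.

\begin{proposition}\label{prop:two}
Let $T$ be intersecting, and let $\rho\colon G\to\GL_2(\Q_2)$ be residually
reducible. Then $\rho$ is trivial modulo $2^k$ on some stable lattice if and
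only if \eqref{eq:trivial} holds with $\pi=2$. In particular, $\rho$ has
trivial semisimplification if and only if $F_\p=(t-1)^2$ for all $\p\in T$.
\end{proposition}

\begin{proof}
We use the characters introduced in \cite[\S\S5--6]{AC}. Assume
\eqref{eq:trivial}, and suppose that on some lattice $\rho=1+2^j\mu$ with
$0\le j<k$ and $\mu=\begin{pmatrix}a&b\\c&d\end{pmatrix}$ integral. Then
$\det\mu=F_\sigma(1)/2^{2j}$ is divisible by $4$ on $T$.

We first arrange that $a,c,d$ are even. For $j=0$ this is residual
reducibility. For $j\ge1$, the reductions of $a,b,c,d$ modulo $2$ lie in $H^1$.
The condition on $F_\p(0)$ gives $a=d$ in $H^1$, so $a+bc$ vanishes on $T$. If
$a=0$, then $b=0$ or $c=0$. If $a\ne0$, then $a(a+b)$ and $a(a+c)$ vanish on
$T$, so $a=b=c$. In each case $\mu\bmod2$ is a character times a fixed
nilpotent matrix, and a change of basis makes it strictly upper triangular.

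Now $b$ and $c/2$ define elements of $H^1$. Their product is
$\frac12\det\mu\bmod2$, which vanishes on $T$, so one of them is zero. If it is
$b$, then $\rho$ is trivial modulo $2^{j+1}$. If it is $c/2$, the same holds
after conjugating by $\operatorname{diag}(2,1)$. Induction on $j$ proves the
criterion, and letting $k\to\infty$ gives the last statement.
\end{proof}

\begin{example*}
Let $K=\Q$ and $S=\{2,3,5\}$, so that $r=4$. Record the quadratic characters of
$-1,2,3,5$ at $p$ as a vector $(x_1,x_2,x_3,x_4)\in\F_2^4$:
\[
\begin{array}{c|ccccccccc}
p&11&13&17&31&41&43&61&71&73\\\hline
&1100&0101&0011&1010&0010&1111&0100&1000&0001
\end{array}
\]
As $2\times2$ matrices, these are the nine matrices $u\otimes u'$ of rank one.
Elements of $H^1$ restrict to bilinear forms in $(u,u')$. Given two non-zero
forms, each stays non-zero for at least two of the three choices of $u$, so
both do for some $u$. Two non-zero linear forms on $\F_2^2$ take the value $1$
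at a common $u'$. Hence the set is intersecting, and these nine primes perform
the triviality tests for which \cite{AC} uses ten.
\end{example*}

\end{document}
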